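# Coupled expanding maps on arbitrary graphons and networks: global stability, the sharp smoothness threshold, and the optimal finite-size error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maquera, Pereira and Tanzi proved that the self-consistent transfer operator of weakly coupled $C^3$ expanding maps has a locally attracting fixed point when the graphon is bounded and of finite variation. We prove global attraction for every measurable graphon with bounded degrees and for $C^{2+\beta}$ maps. This smoothness is sharp: there is a $C^2$ map with infinitely many fixed points at every nonzero coupling strength. For every $C^3$ expanding map, we then show that the mean-field description of a weakly coupled finite network, dense or sparse, holds for all times and for the SRB measure. The one-site error is $O(\log d/d)$, where $d$ is an effective degree. The logarithm is optimal, which answers a question of Ekstroem, Tanzi and Tenaglia.

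## 1. Setting and known results

Let $\mathbb T=\mathbb R/\mathbb Z$. We write $L_T$ for the action of a map $T$ on densities, and $\pi_T$ for the invariant probability density of an expanding map $T$. The space $C^{k,\beta}$ consists of functions whose $k$-th derivative is $\beta$-Hölder, $0<\beta\le1$.

A *state* is a measurable family $\varphi=(\varphi_z)_{z\in[0,1]}$ of probability densities on $\mathbb T$, defined up to null sets. Take a circle map $f$, a coupling function $h:\mathbb T^2\to\mathbb R$ and a measurable kernel $W:[0,1]^2\to\mathbb R$. The self-consistent transfer operator is

$$(\mathcal F\varphi)_z=L_{f+b_{\varphi,z}}\varphi_z,\qquad b_{\varphi,z}(x)=\int_0^1\!\!\int_{\mathbb T} W(z,z')h(x,y)\varphi_{z'}(y)\,dy\,dz'.$$

The coupling strength is absorbed into $W$. Let $|W|$ denote the operator on $L^\infty[0,1]$ with kernel $|W(z,z')|$. Its norm is the maximal degree $\|W\|=\operatorname{ess\,sup}_z\int|W(z,z')|\,dz'$. Its spectral radius is $r(W)\le\|W\|$.

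**Graphons.** The main theorem of Maquera, Pereira and Tanzi [1, Theorem 3.2] assumes that $f,h\in C^3$, that $f$ is expanding, that $W$ is bounded, and that $z\mapsto W(z,\cdot)\in L^1$ has finite $p$-variation. At weak coupling it gives a unique fixed state, which exponentially attracts a small fibrewise $C^1$ neighbourhood. The sequel [2] keeps these hypotheses on $W$. The link with finite networks in [1, Theorem 3.1] is a weak limit for one time step. Finite-time limits for general graph sequences are in [6].

**All-to-all coupling.** Convergence at weak coupling is known for constant $W$ [7, 8]. Uniqueness can fail at stronger coupling [9, 10]. It also fails at arbitrarily weak coupling in a model built from discontinuous maps [11].

**Finite networks.** The strongest result I know is due to Ekstroem, Tanzi and Tenaglia [3]. They assume $C^3$ maps, small pair interactions of size $O(1/N)$, and expansion that is large compared with distortion. They prove that fixed marginals stay within $O(\log N/N)$ of the mean-field prediction in total variation, for all times. They give an example with error $\sqrt{\log N}/N$ and leave the optimal rate open. Cheng [4] proves a relative entropy bound that grows exponentially in time. The time-uniform results of [5] require noise.

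## 2. New results

**Theorem 1 (global stability).** Let $f\in C^{2,\beta}$ with $|f'|\ge\sigma>1$. Let $h$ be Borel with $\sup_y\|h(\cdot,y)\|_{C^{2,\beta}}<\infty$. Fix $\Lambda$ with $\Lambda\|\partial_1h\|_\infty<\sigma-1$. There are $C,\varepsilon_0>0$ and $\vartheta<1$ such that the following hold for every measurable $W$ with $\|W\|\le\Lambda$.

(a) There is a fixed state $\varphi^*$ with $\varphi^*\ge1/C$ and $\|\varphi_z^*\|_{C^{1,\beta}}\le C$.

(b) If $r(W)<\varepsilon_0$, then every state $\varphi$ satisfies $\|(\mathcal F^t\varphi)_z-\varphi^*_z\|_1\to0$ for a.e. $z$. In particular $\varphi^*$ is unique. Moreover,

$$\operatorname*{ess\,sup}_z\|(\mathcal F^t\varphi)_z-\varphi_z^*\|_{C^{0,\beta}}\le C_W\,\vartheta^t\operatorname*{ess\,sup}_z\|\varphi_z-\varphi_z^*\|_{C^{0,\beta}}.$$

One can take $C_W=C$ if $\|W\|<\varepsilon_0$.

The kernel may be unbounded and needs no regularity. Section 4 shows that the range of $\Lambda$ cannot be enlarged in general. The next theorem shows that one cannot take $\beta=0$.

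**Theorem 2 (failure in $C^2$).** Let $h(x,y)=\sin2\pi y$. There are $C^2$ expanding maps $f$, arbitrarily $C^2$-close to $x\mapsto4x$, such that for every $\alpha\ne0$ the operator with $W\equiv\alpha$ has infinitely many fixed states. Their densities are positive and Lipschitz.

Now consider a finite network $F:\mathbb T^N\to\mathbb T^N$,

$$F_i(x)=f_i(x_i)+\sum_jw_{ij}h_{ij}(x_i,x_j).$$

We assume $f_i,h_{ij}\in C^3$, $|f_i'|\ge\sigma>1$ and $\|f_i'\|_{C^2},\|h_{ij}\|_{C^3}\le K$. For a real matrix $w\ne0$ put

$$\varepsilon=\max_i\sum_j(|w_{ij}|+|w_{ji}|),\qquad \delta=\max_i\Big(|w_{ii}|+\sum_j(w_{ij}^2+w_{ji}^2)\Big).$$

If $w_{ij}=O(1/N)$, then $\delta=O(1/N)$. For weights $\alpha/d$ on any simple $d$-regular graph, $\varepsilon=2|\alpha|$ and $\delta=2\alpha^2/d$.

Let $\rho_t=L_F^t\rho_0$, where $\rho_0$ is a positive $C^1$ probability density on $\mathbb T^N$. Superscripts denote marginals. A *mean-field orbit* $\nu_t=\bigotimes_i\nu_t^i$ is defined by

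$$\nu_{t+1}^i=L_{G_t^i}\nu_t^i,\qquad G_t^i=f_i+\sum_jw_{ij}\int h_{ij}(\cdot,y)\nu_t^j(y)\,dy .$$

We compare the two using relative entropy, denoted $\operatorname{Ent}$, and coordinatewise Fisher information:

$$I_j(\rho|\nu)^2=\int\Big|\partial_j\log\frac\rho\nu\Big|^2\rho,\qquad I(\rho|\nu)=\max_jI_j(\rho|\nu).$$

**Theorem 3 (finite networks).** For any $\sigma>1$, $K$ and $M$ there are $\varepsilon_1,C>0$, $\vartheta<1$ and constants $C_k$ with the following property. Let $N$ be arbitrary, $\varepsilon\le\varepsilon_1$ and $\|\log\nu_0^i\|_{C^{1,1}}\le M$.

(a) For every $\rho_0$ and all $t\ge0$,

$$I(\rho_t|\nu_t)\le C\big(\vartheta^tI(\rho_0|\nu_0)+\sqrt\delta\big).$$

(b) Suppose that $\rho_0=\nu_0$, or that both $\rho_t$ and $\nu_t$ are constant in $t$. Let $S$ be a set of $k$ nodes and $w_S=\sum_{i,j\in S}|w_{ij}|$. Then for all $t$,

$$\operatorname{Ent}(\rho_t^S|\nu_t^S)\le Ck\delta,\qquad \|\rho_t^S-\nu_t^S\|_1\le C_k(\delta+w_S)\log(1/\delta).$$

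Compared with [3], this needs neither strong expansion nor $O(1/N)$ interactions, and (a) applies to strongly correlated initial laws. In the dense case, the entropy bound gives asymptotic independence of $o(N)$ nodes, against $o(\sqrt N)$ in [3]. I do not track the growth of $C_k$, which [3] does. The $L^1$ bound of [3] also allows certain weakly dependent initial laws.

Let $W_w$ be the step kernel with values $Nw_{ij}$. We use the cut norm in the form $\|V\|_\square=\sup_{|u|\le1}\int|\int V(z,z')u(z')\,dz'|\,dz$.

**Corollary 4.** Let $f_i=f$ and $h_{ij}=h$ be $C^3$. If $\varepsilon$ and $\|W\|$ are below a threshold independent of $N$, the SRB density $\pi_F$ satisfies

$$\int_0^1\|\pi_F^{\lceil Nz\rceil}-\varphi_z^*\|_1\,dz\le C\big(\delta\log(1/\delta)+\|W_w-W\|_\square\big).$$

Suppose further that $\rho_0=\nu_0$ is as in Theorem 3 and that $\|\varphi_z\|_{C^{1,1}}\le M$. Then the same bound holds for $\sup_t\int\|\rho_t^{\lceil Nz\rceil}-(\mathcal F^t\varphi)_z\|_1dz$, after adding $C\int\|\nu_0^{\lceil Nz\rceil}-\varphi_z\|_1dz$.

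**Theorem 5 (the logarithm is optimal).** Fix an integer $q\ge3$ and $\alpha,\eta\in(0,1]$. Let $w_{1j}=\alpha/N$ for $j\ge2$, with all other weights zero. There is $c>0$ such that, for arbitrarily large $N$, there are smooth $f,h$ with

$$\|f-qx\|_{C^3},\quad\|h-\sin2\pi y\|_{C^3},\quad\|\log\pi_f\|_{C^2}\ \le\ \eta$$

for which the initial law $\rho_0=\nu_0=\pi_f^{\otimes N}$ gives

$$\sup_t\|\rho_t^1-\nu_t^1\|_1\ge c\,\frac{\log N}N .$$

As in the example of [3], the maps depend on $N$ but obey fixed bounds. For large $q$ and small $\alpha,\eta$, they satisfy the hypotheses of [3]. The optimal rate in that class is therefore $\log N/N$.

## 3. Standard estimates

Let $\mathcal E$ be the class of circle maps with $|T'|\ge s>1$ and a fixed bound on $\|T'\|_{C^{1,\beta}}$. The next lemma is classical. The proof of (b) is a coupling argument of the kind used in [14].

**Lemma 6.** There are $C$ and $\theta\in[1/s,1)$ such that the transfer operator $L$ of any composition of $n$ maps in $\mathcal E$ satisfies:

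(a) $C^{-1}\le L1\le C$, $\ |(Lg)'|\le s^{-n}L|g'|+CL|g|$, and $\|Lg\|_{C^{1,\beta}}\le C\|g\|_{C^{1,\beta}}$.

(b) If $\int g=0$, then $\|Lg\|_X\le C\theta^n\|g\|_X$ for $X=C^{0,\beta}$, $C^{0,1}$ or $H^1$.

Except for the $C^{1,\beta}$ bound, it suffices that the maps are $C^2$, with $|T'|\ge s$ and a common bound on $T''$.

*Proof.* We have $Lg=\sum_v(g\circ v)|v'|$, summed over the inverse branches of $T_n\circ\dots\circ T_1$. Moreover,

$$(\log|v'|)'=-\sum_{k=1}^n\big((T_k''/T_k')\circ v_k\big)\,v_k',$$

where $v_k$ is an inverse branch of $T_n\circ\dots\circ T_k$, so $|v_k'|\le s^{k-n-1}$. Thus $|(\log|v'|)'|\le D$ uniformly, which gives the bounds on $L1$. It also gives $|v_k''|\le D|v_k'|$, so the displayed sum is uniformly bounded in $C^{0,\beta}$. Differentiating $Lg$ proves (a).

Fix $\gamma\in(0,1]$. Let $\mathcal C_a$ be the set of probability densities whose logarithm has $\gamma$-Hölder constant at most $a$. Then $L\mathcal C_a\subset\mathcal C_{s^{-n\gamma}a+D}$. Take $a=2D+2$, $c=e^{-D-1}/2$, and $n_0$ with $s^{-n_0\gamma}a\le1$.

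After $n_0$ steps, an element of $\mathcal C_a$ lies in $\mathcal C_{D+1}$ and is at least $2c$. It therefore equals $c+(1-c)p$ with $p\in\mathcal C_a$. So a difference of two elements of $\mathcal C_a$ becomes $1-c$ times another such difference. Applying this to $1+g$ and $1$, for small $g$ of mean zero, gives $\|Lg\|_\infty\le C\theta^n\|g\|_{C^{0,\gamma}}$.

The branch formula also gives

$$\|Lg\|_X\le Cs^{-n\gamma}\|g\|_X+C\|g\|_\infty$$

for $X=C^{0,\gamma}$. The same holds for $X=H^1\subset C^{0,1/2}$ with $\gamma=1/2$, by (a) and $(Lu)^2\le L1\cdot L(u^2)$. Split the composition into halves and increase $\theta$ to obtain (b). ∎

Next let $T_u=G+ub$, $0\le u\le1$, be $C^2$ local diffeomorphisms of $\mathbb T^k$. Differentiate $\int(\phi\circ T_u)g$ in $u$, for smooth $\phi$, and integrate by parts. This gives

$$(L_{G+b}-L_G)g=-\int_0^1L_{T_u}\operatorname{div}\big(g\,(DT_u)^{-1}b\big)\,du. \tag{1}$$

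If $k=1$ and $G,G+b\in\mathcal E$, then all $T_u$ lie in $\mathcal E$, and

$$\|(L_{G+b}-L_G)g\|_{C^{0,\beta}}\le C\|b\|_{C^2}\|g\|_{C^{1,\beta}}. \tag{2}$$

In dimension $k$, suppose that $\|(DT_u)^{-1}\|_\infty$, $\|DG\|_{C^{1,1}}$ and $\|b\|_{C^2}$ are bounded. Then

$$\|(L_{G+b}-L_G)g\|_1\le C_k\|b\|_{C^1}\|g\|_{W^{1,1}}, \tag{3}$$

$$\big\|(L_{G+b}-L_G)g+L_G\operatorname{div}(g\,(DG)^{-1}b)\big\|_1\le C_k\|b\|_{C^2}^2\|g\|_{C^{1,1}}. \tag{4}$$

Here (3) follows directly from (1). For (4), first replace $(DT_u)^{-1}$ in (1) by $(DG)^{-1}$, then replace $L_{T_u}$ by $L_G$ using (3).

By Lemma 6, $\pi_T=\lim L_T^n1$ exists for $T\in\mathcal E$. It is uniformly bounded below and uniformly bounded in $C^{1,\beta}$. Telescoping and (2) give

$$\pi_{G+b}-\pi_G=\sum_{n\ge0}L_{G+b}^n(L_{G+b}-L_G)\pi_G,\qquad\|\pi_{G+b}-\pi_G\|_\infty\le C\|b\|_{C^2}. \tag{5}$$

Finally, let $p_{t+1}=L_{T_t}p_t$ and $\tilde p_{t+1}=L_{\tilde T_t}\tilde p_t$ be probability densities, with all maps in $\mathcal E$ and of the same degree. Telescoping again gives, for $X=L^1$ or $C^{0,\beta}$,

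$$\|p_t-\tilde p_t\|_X\le R_t+C\|\tilde p_0\|_{C^{1,\beta}}\sum_{n<t}\theta^{t-1-n}\|T_n-\tilde T_n\|_{C^2}, \tag{6}$$

where $R_t=\|L_{T_{t-1}}\cdots L_{T_0}(p_0-\tilde p_0)\|_X$. For $X=L^1$ we have $R_t\le R_0$. We also have $R_t\to0$, by Lemma 6(b) and approximation by smooth functions of mean zero.

## 4. Proof of Theorem 1

For a.e. $z$, all the maps $f+b_{\varphi,z}$ lie in one class $\mathcal E$, with $s=\sigma-\Lambda\|\partial_1h\|_\infty$.

**(a)** Define $\Gamma(\varphi)_z=\pi_{f+b_{\varphi,z}}$. This is measurable, being the pointwise limit of $L^n_{f+b_{\varphi,z}}1$. It takes values in the set $\mathcal K$ of states bounded by a fixed constant. In the weak topology of $L^2([0,1]\times\mathbb T)$, the set $\mathcal K$ is convex, compact and metrizable.

Let $\varphi^n\to\varphi$ weakly in $\mathcal K$. Since the $\varphi^n$ are uniformly bounded, they converge against every $L^1$ function. In particular they converge against $(z',y)\mapsto W(z,z')h(x,y)$. So for a.e. $z$, $b_{\varphi^n,z}\to b_{\varphi,z}$ pointwise, and hence in $C^2$ by Arzelà–Ascoli.

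By (5) and dominated convergence, $\Gamma(\varphi^n)\to\Gamma(\varphi)$ in $L^2$. The Schauder–Tychonoff theorem gives a fixed point of $\Gamma$. It is a fixed state with the stated bounds.

**(b)** Put $e_t(z)=\|(\mathcal F^t\varphi)_z-\varphi_z^*\|_X$. Apply (6) on each fibre with $\tilde p_t=\varphi_z^*$:

$$e_t\le R_t+C_0\sum_{n<t}\theta^{t-1-n}|W|e_n. \tag{7}$$

Set $\varepsilon_0=(1-\theta)/(4C_0)$ and $\vartheta=(1+\theta)/2$. If $r(W)<\varepsilon_0$, the function $\omega=\sum_{n\ge0}\varepsilon_0^{-n}|W|^n1$ is bounded and satisfies $\omega\ge1$ and $|W|\omega\le\varepsilon_0\omega$. If $\|W\|<\varepsilon_0$, use $\omega=1$ instead.

Take $X=L^1$, so that $e_t\le2$. By (7) and the reverse Fatou lemma, $\bar e=\limsup e_t$ satisfies $\bar e\le C_0(1-\theta)^{-1}|W|\bar e$. Starting from $\bar e\le2\omega$, we get $\bar e\le2\cdot4^{-n}\omega$ for all $n$. Hence $\bar e=0$.

Take $X=C^{0,\beta}$. Then $R_t\le R\theta^t$ with $R=C\|e_0\|_\infty$. Induction in (7) gives $e_t\le2R\vartheta^t\omega$, because $2C_0\varepsilon_0=\vartheta-\theta$. ∎

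**Sharpness of the degree condition.** Let $f(x)=2x$ and $h(x,y)=-\sin(2\pi x)/(2\pi)$. Theorem 1(a) applies when $\|W\|<1$. The fibre map is $T(x)=2x-u\sin(2\pi x)/(2\pi)$, where $u=\int W(z,z')\,dz'$.

For $1<u<2$, the point $0$ attracts an interval $(-a,a)$ bounded by fixed points. Outside this interval, $T'\ge T'(a)>1$. The points that never enter it form a Cantor set, which is null by bounded distortion. So $T$ has no invariant density.

Hence there is no fixed state for $W\equiv u\in(1,2)$. There is also none for the integrable kernel $\alpha(zz')^{-1/2}$, for any $0<\alpha<1$.

## 5. Proof of Theorem 2

Both counterexamples use a Riesz product of Salem–Zygmund type [15]. For $q\ge3$ put $e_J(y)=\prod_{j\in J}\sin(2\pi q^jy)$ and

$$g_{\ell,q}(y)=\operatorname{Im}\prod_{j=0}^{\ell-1}\Big(1+\frac{i\sin2\pi q^jy}{\sqrt\ell}\Big)=\sum_{\substack{J\subset\{0,\dots,\ell-1\}\\|J|\text{ odd}}}(-1)^{(|J|-1)/2}\ell^{-|J|/2}e_J(y). \tag{8}$$

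This is an odd trigonometric polynomial, and $|g_{\ell,q}|\le(1+1/\ell)^{\ell/2}<2$.

**Step 1: reduction.** Let $E(y)=4y$. Let $\mathcal U$ be a small open $C^2$ ball around the identity in the set of odd circle diffeomorphisms. It is a Baire space. For $A\in\mathcal U$ set

$$f_A=A\circ E\circ A^{-1},\qquad m_A(t)=\int\sin(2\pi x)\,\pi_{f_A+t}(x)\,dx .$$

By Lemma 6, $m_A(t)$ is the uniform limit of $\int\sin\big(2\pi(f_A+t)^n(x)\big)dx$. So it is continuous in $(A,t)$. Since $A$ is odd, $m_A(0)=0$.

The constant state $\pi_{f_A+t}$ is fixed whenever $\alpha m_A(t)=t$, and distinct solutions give distinct states. These densities are positive and Lipschitz by Lemma 6. By the intermediate value theorem, it suffices to find $A$ with

$$\limsup_{t\downarrow0}m_A(t)/t=+\infty,\qquad\liminf_{t\downarrow0}m_A(t)/t=-\infty .$$

The sets $\mathcal O_n^\pm=\{A:\pm m_A(t)>nt\text{ for some }t\in(0,1/n)\}$ are open. By Baire's theorem it remains to show that each is dense.

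**Step 2: the response of smooth maps.** Let $A\in\mathcal U$ be smooth. Put $r=1/A'=\pi_{f_A}\circ A$ and $\psi=\sin(2\pi A)$. Apply (5) with $b\equiv t$, noting that $L_{f_A+t}\pi_{f_A}=\pi_{f_A}(\cdot-t)$. Divide by $t$ and let $t\to0$; Lemma 6(b) justifies dominated convergence. After the substitution $x=A(y)$ we get

$$m_A'(0)=-\sum_{n\ge0}\int r'\cdot\psi\circ E^n. \tag{9}$$

Let $g$ be an odd trigonometric polynomial with $|g|\le2$, and let $v$ be a periodic primitive of $g$. For small $\eta>0$ define

$$r_k=c_k\big(r+\eta4^{-k}v\circ E^k\big),\qquad A_k(y)=\int_0^y1/r_k,$$

where $c_k\to1$ is chosen so that $A_k(1)=1$. For large $k$, $A_k$ is a smooth odd diffeomorphism, and $A_k\to A$ in $C^1$. Moreover $\limsup_k\|A_k-A\|_{C^2}\le C\eta$, with $C$ independent of $g$.

We have $r_k'=c_k(r'+\eta\,g\circ E^k)$, and $\sin(2\pi A_k)\to\psi$ in $C^1$. Also

$$\Big|\int u\cdot\tilde u\circ E^n\Big|\le4^{-n}\|u'\|_\infty\|\tilde u\|_\infty\qquad\text{when }\int u=0 .$$

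So (9), the invariance of Lebesgue measure under $E$, and dominated convergence give

$$m_{A_k}'(0)\to m_A'(0)-\eta\,\Sigma(g),\qquad\Sigma(g)=\sum_{n\ge0}\int g\cdot\psi\circ E^n+\sum_{n\ge1}\int\psi\cdot g\circ E^n. \tag{10}$$

**Step 3: $\Sigma$ is unbounded.** Write $\psi=\sum_{n\ge1}b_n\sin2\pi ny$, where $\sum|b_n|<\infty$. For $4\nmid m$ put $B_m=\sum_{j\ge0}b_{m4^j}$. Then $B_m\to0$ as $m\to\infty$. Orthogonality gives

$$\Sigma(\sin2\pi m4^jy)=B_m/2\qquad\text{for all }j\ge0 .$$

The diffeomorphism $A$ fixes $0$ and $1/2$, and $4\equiv1\pmod 3$. Therefore

$$0<\psi(1/3)=\sum_{4\nmid m}B_m\sin(2\pi m/3).$$

So we can fix $m$ with $B_m\ne0$.

Take $g(y)=g_{\ell,q}(my)$, with $q$ a power of $4$. The singletons in (8) contribute $\sqrt\ell\,B_m/2$ to $\Sigma(g)$. Every other term is a combination of functions $\sin(2\pi mnq^jy)$ with $n$ odd and $n\ge q$. The number of these functions and their coefficients are bounded independently of $q$. Their contribution therefore tends to $0$ as $q\to\infty$ with $\ell$ fixed.

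Thus $\Sigma(\pm g)$ takes arbitrarily large values of both signs, while $|g|\le2$. By (10), every smooth $A$ is within $C\eta$ of each $\mathcal O_n^\pm$. Since $\eta$ is arbitrary and smooth $A$ are dense, the proof is complete. ∎

## 6. Proof of Theorem 3

We factor an iterate of $F$ into a product map and several diffeomorphisms close to the identity. The product map contracts $I$. The diffeomorphisms increase it only slightly, because the leading part of their log-Jacobian is a sum of centred terms. Entropy and Fisher information have been used for diffusions on networks in [12, 13]. Here the contraction comes from expansion.

Take $\beta=1$. Take $\varepsilon_1$ small enough that $\delta\le1/2$ and all $G_t^i$ lie in a fixed class $\mathcal E$. By Lemma 6(a), $\|\log\nu_t^i\|_{C^{1,1}}\le M'$ for all $t$ and $i$.

In Lemmas 7 and 8, $\nu$ is a product density with this bound, and $\rho$ is any positive $C^1$ probability density. Put $D_j\rho=\partial_j\rho-\rho\,\partial_j\log\nu$. Then

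$$I_j(\rho|\nu)^2=\int\frac{(D_j\rho)^2}\rho=\mathbb E_\rho\, I\big(\rho(\cdot\,|x_{-j})\,\big|\,\nu^j\big)^2, \tag{11}$$

where $\rho(\cdot\,|x_{-j})$ is the conditional density of $x_j$ given the other coordinates.

### 6.1 Three lemmas

**Lemma 7.** Write $I=I(\rho|\nu)$ and $I_j=I_j(\rho|\nu)$.

(a) In dimension one, $\|\rho-\nu\|_{H^1}\le CI(1+I)$.

(b) $\operatorname{Ent}(\rho^S|\nu^S)\le C\sum_{j\in S}I_j^2$. In dimension $k$, $\|\rho-\nu\|_{W^{1,1}}^2\le C_k\sum_jI_j^2$.

(c) Fix $j$ and let $Z=\sum_{l\ne j}a_l\phi_l(x_j,x_l)$. Suppose that each $\phi_l$ is continuous, $|\phi_l|\le1$, and $\int\phi_l(x,y)\nu^l(y)\,dy=0$ for all $x$. Then

$$\|Z\|_{L^2(\rho)}\le|a|_2+C|a|_1I.$$

*Proof.* In dimension one let $u=\sqrt{\rho/\nu}$. Then $\|u'\|_2\le CI$, and $u=1$ somewhere. So $\|u-1\|_\infty\le CI$. This gives (a), and also

$$\operatorname{Ent}(\rho|\nu)\le\int(u^2-1)^2\nu\le4\|u-1\|_\infty^2\le CI^2 .$$

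In any dimension, the chain rule and convexity of entropy give

$$\operatorname{Ent}(\rho^S|\nu^S)\le\sum_{j\in S}\mathbb E_\rho\operatorname{Ent}\big(\rho(\cdot\,|x_{-j})\,\big|\,\nu^j\big).$$

With (11), this proves the first part of (b). The second follows from Pinsker's inequality and $\|\partial_j(\rho-\nu)\|_1\le I_j+C\|\rho-\nu\|_1$.

Part (c) is an argument in the spirit of Stein's method [16]. The function $Z_l=Z-a_l\phi_l$ does not depend on $x_l$. The function

$$\Phi_l=\frac1{\nu^l(x_l)}\int_0^{x_l}\phi_l(x_j,y)\nu^l(y)\,dy$$

is periodic and bounded by $C$. Integration by parts in $x_l$ gives $\int\phi_lZ_l\rho=-\int\Phi_lZ_lD_l\rho$. Hence, with norms in $L^2(\rho)$,

$$\|Z\|^2=\sum_la_l\int\phi_l(a_l\phi_l+Z_l)\rho\le|a|_2^2+C|a|_1I\,(\|Z\|+|a|_2).$$

Subtract $|a|_2^2$ and divide by $\|Z\|+|a|_2$. ∎

**Lemma 8.** Let $G$ be a product map whose factors are each a composition of $n$ maps in $\mathcal E$. Then $I(L_G\rho|L_G\nu)\le C\theta^{n/3}I(\rho|\nu)$.

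*Proof.* First work in dimension one. Write $L=L_G$, $I=I(\rho|\nu)$ and $\tilde I=I(L\rho|L\nu)$. By Lemma 6(a), $L\nu\ge1/C$ and $|(\log L\nu)'|\le C$, and

$$|(L\rho)'-L\rho\,(\log L\nu)'|\le s^{-n}L|D_1\rho|+CL\rho .$$

The Cauchy–Schwarz inequality gives

$$(Lu)^2\le L\rho\cdot L(u^2/\rho). \tag{12}$$

Hence $\tilde I\le s^{-n}I+C$. For any fixed $c\in(0,1]$, this proves the claim when $I\ge c\theta^{-n/3}$.

Otherwise, Lemmas 6(b) and 7(a) give

$$\|L\rho-L\nu\|_{H^1}\le C\theta^nI(1+I)\le2C\theta^{2n/3}I\le2Cc .$$

For small $c$ this forces $L\rho\ge L\nu/2$. Then $\tilde I\le C\|L\rho-L\nu\|_{H^1}\le C\theta^{2n/3}I$.

In dimension $N$, fix $j$ and first apply only the $j$-th factor of $G$. This leaves the law of $x_{-j}$ unchanged. By (11), it multiplies $I_j$ by at most $C\theta^{n/3}$. The transfer operator of the remaining factors commutes with $D_j$. By (12), it does not increase $I_j$. ∎

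**Lemma 9.** Let $U_i$ be lifts of circle coverings with $|U_i'|\ge1/B$ and $\|U_i'\|_{C^{1,1}}\le B$. Let $\|g_{il}\|_{C^2(\mathbb T^2)}\le B$, with $\int g_{il}(x,y)\,dy=0$ for all $x$. Define

$$\xi_i(y)=\sum_lw_{il}g_{il}(y_i,y_l),\qquad\Psi_i(y)=U_i^{-1}\big(U_i(y_i)+\xi_i(y)\big).$$

If $\varepsilon$ is small in terms of $B$, then $\Psi$ is a $C^2$ diffeomorphism of $\mathbb T^N$, and

$$I(L_\Psi\rho|1)\le(1+C_B\varepsilon)I(\rho|1)+C_B\sqrt\delta .$$

*Proof.* Constants depend only on $B$. Put $I=I(\rho|1)$ and $P=D\Psi$. We have

$$P_{ik}=\frac{U_i'(y_i)\mathbf 1_{i=k}+\partial_k\xi_i}{U_i'(\Psi_i)}.$$

So $|P_{ii}-1|\le C\varepsilon$, and $|P_{ik}|\le C|w_{ik}|$ for $k\ne i$. Thus $\Psi-\mathrm{id}$ is periodic and has Lipschitz constant at most $1/2$ in the maximum norm. Hence $\Psi$ is a diffeomorphism and $\|P^{-1}\|_{\infty\to\infty}\le2$.

We claim that

$$\|\partial_j\log\det P\|_{L^2(\rho)}\le C(\sqrt\delta+\varepsilon I). \tag{13}$$

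*Reduction to the diagonal.* Let $c_{ij}=\mathbf 1_{i=j}+|w_{ij}|$. The chain rule gives

$$|\partial_jP_{ik}|\le C(c_{ij}c_{ik}+\mathbf 1_{j=k}c_{ij}),\qquad\text{so}\qquad\sum_{i,k}|\partial_jP_{ik}|\le C .$$

Let $\Delta$ be the diagonal part of $P$. Since $|w_{ik}|\le\sqrt\delta$, every entry of $P^{-1}-\Delta^{-1}=-P^{-1}(P-\Delta)\Delta^{-1}$ is $O(\sqrt\delta)$. Jacobi's formula now gives, pointwise,

$$\partial_j\log\det P=\sum_{i,k}(P^{-1})_{ki}\,\partial_jP_{ik}=\sum_i\partial_j\log P_{ii}+O(\sqrt\delta).$$

*The diagonal terms.* Let $\Xi_i=|\xi_i|+|\partial_i\xi_i|+|\partial_i^2\xi_i|$. Apply Lemma 7(c) to the terms with $l\ne i$, and use $|w_{ii}|\le\sqrt\delta$. This gives

$$\|\Xi_i\|_{L^2(\rho)}\le C(\sqrt\delta+\varepsilon I).$$

Write $\log P_{ii}=\lambda_i(y_i,\xi_i,\partial_i\xi_i)$, where

$$\lambda_i(y,u,v)=\log\frac{U_i'(y)+v}{U_i'\big(U_i^{-1}(U_i(y)+u)\big)} .$$

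For small $u,v$, this function is bounded in $C^{1,1}$. At $u=v=0$, its partial derivatives in $y,u,v$ are $0$, $-U_i''/(U_i')^2$ and $1/U_i'$. Therefore $|\partial_j\log P_{jj}|\le C\Xi_j$. For $i\ne j$,

$$\partial_j\log P_{ii}=w_{ij}\,\frac{\partial}{\partial y_i}\Big[\frac{\partial_2g_{ij}(y_i,y_j)}{U_i'(y_i)}\Big]+O(|w_{ij}|\,\Xi_i).$$

The displayed derivative is bounded and has mean zero in $y_i$. So Lemma 7(c) applies to its sum over $i\ne j$, with $a_i=w_{ij}$. The error terms are summed by the triangle inequality. This proves (13).

*Conclusion.* Let $\tilde\rho=L_\Psi\rho$ and $\tilde I=I(\tilde\rho|1)$. Differentiating $\tilde\rho\circ\Psi=\rho/\det P$ gives

$$\sum_kP_{kj}\,(\partial_k\log\tilde\rho)\circ\Psi=\partial_j\log\rho-\partial_j\log\det P .$$

Take $L^2(\rho)$ norms and use $\sum_k\|P_{kj}-\mathbf 1_{k=j}\|_\infty\le C\varepsilon$. We obtain $\tilde I\le I+C(\sqrt\delta+\varepsilon I)+C\varepsilon\tilde I$, which proves the lemma. ∎

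### 6.2 Proof of (a)

Write $\mathcal I_t=I(\rho_t|\nu_t)$. Fix $t$ and a block length $m$.

Let $Q$ be the product of the inverse distribution functions of the $\nu_t^i$. Its factors are uniformly $C^{2,1}$ circle diffeomorphisms, and $L_Q1=\nu_t$. Since $(L_Q\rho/\nu_t)\circ Q=\rho$, the quantities $I(L_Q\rho|\nu_t)$ and $I(\rho|1)$ agree up to a factor depending only on $M'$.

For $n\le m$ put $U^{(n)}=G_{t+n-1}\circ\dots\circ G_t\circ Q$, where $G_t=\prod_iG_t^i$. This product map sends Lebesgue measure to $\nu_{t+n}$. Hence $F\circ U^{(n)}=U^{(n+1)}+\xi$, where $\xi$ is as in Lemma 9 with

$$g_{il}(x,y)=h_{il}(U_i^{(n)}x,U_l^{(n)}y)-\int h_{il}(U_i^{(n)}x,U_l^{(n)}y')\,dy' .$$

So $F\circ U^{(n)}=U^{(n+1)}\circ\Psi^{(n)}$ for $n<m$. Each $\Psi^{(n)}$ satisfies Lemma 9, with $B$ depending on $m$ but not on $t$ or $N$. By induction,

$$F^n=(G_{t+n-1}\circ\dots\circ G_t)\circ Q\circ\Psi^{(n-1)}\circ\dots\circ\Psi^{(0)}\circ Q^{-1}.$$

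Lemmas 8 and 9 give, for $0\le n\le m$,

$$\mathcal I_{t+n}\le C_*\theta^{n/3}\big(1+C(m)\varepsilon\big)^n\big(\mathcal I_t+C(m)\sqrt\delta\big),$$

with $C_*$ independent of $m$.

Choose $m$ with $C_*\theta^{m/3}\le1/4$. Then choose $\varepsilon_1$ so that Lemma 9 applies and $(1+C(m)\varepsilon_1)^m\le2$. We get $\mathcal I_{t+m}\le\frac12\mathcal I_t+C\sqrt\delta$. Iterating, and using the displayed bound for the last incomplete block, proves (a). ∎

### 6.3 Proof of (b)

In both cases (a) gives $\mathcal I_t\le C\sqrt\delta$ for all $t$; in the stationary case, let $t\to\infty$. The entropy bound follows from Lemma 7(b).

For the $L^1$ bound we follow the scheme of [3]: the leading fluctuation cancels, and only about $\log(1/\delta)$ past errors matter. Put $e=\sup_{t,l}\|\rho_t^l-\nu_t^l\|_1\le2$.

Fix $t$ and condition on $z=(x_l)_{l\notin S}$. Let $p_z$ be the conditional density of $x_S$ under $\rho_t$. Write $G=\prod_{j\in S}G_t^j$ and $\nu=\nu_t^S$. Then $\rho_{t+1}^S=\mathbb E\,L_{G+b_z}p_z$, where

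$$(b_z)_j=\sum_lw_{jl}\Big[h_{jl}(x_j,x_l)-\int h_{jl}(x_j,y)\nu_t^l(y)\,dy\Big].$$

The terms with $l\in S$ have $C^2$ norm at most $C_kw_S\le C_k\sqrt\delta$. The remaining terms form a function of $x_j$ and $z$ alone. Apply Lemma 7(c) to this function and its first three $x_j$-derivatives, with $x_j$ frozen at an arbitrary value. Integrating in that value and using $H^3(\mathbb T)\subset C^2(\mathbb T)$ gives

$$\mathbb E\|b_z\|_{C^2}^2\le C_k\delta .$$

Lemma 7(b), applied to $p_z$, gives $\mathbb E\|p_z-\nu\|_{W^{1,1}}^2\le C_k\delta$.

The matrices $D(G+ub_z)$ are uniformly diagonally dominant, so (3) and (4) apply. Use (3) on $p_z-\nu$, with Cauchy–Schwarz, and use (4) on $\nu$:

$$\rho_{t+1}^S-L_G\rho_t^S=-L_G\operatorname{div}\big(\nu\,(DG)^{-1}\mathbb Eb_z\big)+O_{L^1}(C_k\delta).$$

Up to a $C^2$ error $C_kw_S$, the $j$-th component of $\mathbb Eb_z$ equals

$$\bar b_j(x_j)=\sum_{l\notin S}w_{jl}\int h_{jl}(x_j,y)(\rho_t^l-\nu_t^l)(y)\,dy,$$

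and $\|\bar b_j\|_{C^2}\le C\varepsilon e$. Therefore

$$\rho_{t+1}^S-L_G\rho_t^S=-\sum_{j\in S}L_G\Big[\Big(\frac{\nu_t^j\bar b_j}{(G_t^j)'}\Big)'\otimes\nu_t^{S\setminus\{j\}}\Big]+O_{L^1}\big(C_k(\delta+w_S)\big). \tag{14}$$

In each summand, the first factor has mean zero and Lipschitz norm at most $C\varepsilon e$. By Lemma 6(b), it decays geometrically under the later maps.

Sum (14) over the last $n=\lceil3\log\delta/\log\theta\rceil$ steps before time $t$. The image of $\rho_{t-n}^S$ under these $n$ mean-field maps is within $C_k\theta^{n/3}\le C_k\delta$ of $\nu_t^S$. This follows from Lemma 8, Lemma 7(b) and Pinsker's inequality. If $t<n$ and $\rho_0=\nu_0$, start instead at time $0$, where the error vanishes. In the stationary case we may assume $t\ge n$. Thus

$$\|\rho_t^S-\nu_t^S\|_1\le C_k\big((\delta+w_S)\log(1/\delta)+\varepsilon e\big).$$

For $k=1$ we have $w_S\le\delta$. Taking the supremum and decreasing $\varepsilon_1$ gives $e\le C\delta\log(1/\delta)$. Substituting this back proves the bound for every $k$. ∎

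### 6.4 Proof of Corollary 4

The matrix $DF$ differs from $\operatorname{diag}(f'(x_i))$ by a matrix whose absolute row and column sums are $O(\varepsilon)$. So $F$ is expanding in the Euclidean metric. A $C^3$ expanding map of a torus has a unique invariant probability density, which is positive and $C^1$ and defines its SRB measure [17].

The operator associated with $W_w$ preserves step states and acts on them by the mean-field recursion. By Theorem 1, its fixed state is the limit of the orbit of Lebesgue measure. It is therefore a step state, with logarithm uniformly bounded in $C^{1,1}$. So Theorem 3(b) applies in both parts of the corollary.

It remains to compare a step orbit $\psi^t$ for $W_w$ with an orbit $\varphi^t$ for $W$. Put $d_t=\int\|\psi_z^t-\varphi_z^t\|_1dz$. Indicating the kernel by a superscript, we have

$$b^{W_w}_{\psi,z}-b^W_{\varphi,z}=\big(b^{W_w}_{\psi,z}-b^{W_w}_{\varphi,z}\big)+b^{W_w-W}_{\varphi,z}.$$

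Integrate the $C^2$ norm in $z$. The first term contributes at most $C\varepsilon d_t$, by the bound on column sums. The second contributes at most $C\|W_w-W\|_\square$, by Fubini's theorem and $\|b\|_{C^2}\le C\sum_{r\le3}\|b^{(r)}\|_1$.

Now (6), with $\tilde p_t=\varphi_z^t$, gives

$$d_t\le\int R_t\,dz+C\sum_{n<t}\theta^{t-1-n}\big(\varepsilon d_n+\|W_w-W\|_\square\big).$$

For small $\varepsilon$, this yields $\sup_td_t\le2d_0+C\|W_w-W\|_\square$. For the two fixed states, let $t\to\infty$ instead, so that $\int R_t\,dz\to0$. This yields $d_0\le C\|W_w-W\|_\square$. ∎

## 7. Proof of Theorem 5

The star network comes from [3]. The new ingredient is the local map: the second derivative of its invariant density stays correlated with itself for about $\log N$ steps.

**The maps.** Let $E(y)=qy$ and $g=g_{\ell,q}$. Since $q\ge3$, distinct products $e_J$ have disjoint sets of frequencies, so they are orthogonal. Also $e_J\circ E^n=e_{J+n}$. By (8), $\int g\cdot g\circ E^n$ is a sum of nonnegative terms. Keeping only the singletons gives

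$$\int g\cdot g\circ E^n\ge\frac{\ell-n}{2\ell}\qquad(0\le n<\ell). \tag{15}$$

Fix a small $\kappa>0$. Let $u$ be the periodic solution of $u''=\kappa g$ with mean zero. Put $r=\sqrt{a+2u}$, with $a$ chosen so that $\int1/r=1$. Then $\|r-1\|_{C^2}\le C\kappa$, uniformly in $\ell$. Define

$$A(y)=\int_0^y1/r,\qquad f=A\circ E\circ A^{-1},\qquad h(x,y)=\sin(2\pi A^{-1}y),\qquad\phi=g\circ A^{-1}.$$

The invariant density is $p=\pi_f=r\circ A^{-1}$. The three bounds in the theorem hold if $\kappa$ is small in terms of $q$ and $\eta$. Since $(A^{-1})'=p$ and $rr'=u'$, we have $p'=u'\circ A^{-1}$. Hence

$$p''=\kappa\,\phi\,p. \tag{16}$$

**The hub.** Since $\int h(x,y)p(y)\,dy=0$, the mean-field orbit is constant: $\nu_t=p^{\otimes N}$. The first node evolves by

$$x_1(t+1)=f(x_1(t))+\zeta_t,\qquad\zeta_t=\frac\alpha N\sum_{j\ge2}\sin(2\pi q^tY_j).$$

Here the $Y_j=A^{-1}x_j(0)$ are independent and uniform, and are independent of $x_1(0)$. With $\delta=\alpha^2(N-1)/N^2$, we have

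$$\mathbb E\zeta_t=0,\qquad\mathbb E\zeta_t\zeta_{t'}=\tfrac\delta2\mathbf 1_{t=t'},\qquad\mathbb E|\zeta_t|^3\le CN^{-3/2}.$$

For $\zeta\in\mathbb R^\ell$ define

$$\Phi(\zeta)=\int\phi\big((f+\zeta_{\ell-1})\circ\dots\circ(f+\zeta_0)(x)\big)\,p(x)\,dx .$$

Then $\int\phi\,(\rho_\ell^1-\nu_\ell^1)=\mathbb E\Phi(\zeta)-\Phi(0)$.

Bernstein's inequality gives $\|\phi\|_{C^3}\le Cq^{3\ell}$. By the chain rule, all third partial derivatives of $\Phi$ are bounded by $D^\ell$, for an integer $D=D(q)\ge2$.

If only $\zeta_t$ is nonzero, then $\Phi=\int\phi(f^nx)\,p(x-\zeta_t)\,dx$, where $n=\ell-1-t$. By (16),

$$\frac{\partial^2\Phi}{\partial\zeta_t^2}(0)=\int(\phi\circ f^n)\,p''=\kappa\int g\cdot g\circ E^n .$$

By (15), these $\ell$ numbers sum to at least $\kappa\ell/4$. In Taylor's formula, the linear and mixed quadratic terms have mean zero. Since $|\phi|\le2$, we obtain

$$2\|\rho_\ell^1-\nu_\ell^1\|_1\ge\mathbb E\Phi(\zeta)-\Phi(0)\ge\frac{\kappa\delta\ell}{16}-C\ell^3D^\ell N^{-3/2}.$$

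Take $N=D^{4\ell}$ and let $\ell\to\infty$. The last term is $o(1/N)$, while the first is at least a positive constant times $\log N/N$. ∎
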